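\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rk}{\mathrm{k}}

\begin{document}
\title[Decomposition of quantum It\^{o} algebras]{A short proof of the decomposition theorem\\ for quantum It\^{o} algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belavkin showed that an It\^{o} algebra is faithfully represented in a Minkowski space and that, if it has a quotient identity, it splits into a Brownian and a L\'{e}vy part. A direct proof of the splitting is given, with no matrix representation, auxiliary product or idempotent. The L\'{e}vy part is spanned by the time differential and all products, and the Brownian part is its annihilator. They fill the algebra because a faithful state vanishes on no nonzero ideal. The representation theorem, the uniqueness of the splitting and its vacuum and thermal forms are also proved, and two examples are considered.
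\end{abstract}

\maketitle

\section{Introduction}

Computations with differentials rest on short multiplication tables. For smooth paths the only rule is $(\rd t)^2=0$. For a Wiener process $w$ and an independent compensated Poisson process $m$, the It\^{o} calculus \cite{Ito} adds the rules
\begin{equation}\label{table}
(\rd w)^2=\rd t,\qquad (\rd m)^2=\rd m+\rd t,\qquad \rd w\,\rd m=0=\rd m\,\rd w,
\end{equation}
and every product containing $\rd t$ is zero. The two kinds of noise can be told apart by multiplication alone. The jump differential $\rd m=(\rd m)^2-\rd t$ is recovered from products, whereas the diffusive differential $\rd w$ annihilates every product. This is the L\'{e}vy--Khinchin decomposition in its simplest algebraic form.

Quantum noise has noncommutative tables. The basic one is that of Hudson and Parthasarathy \cite{HP} for annihilation, creation and number,
\[
\rd\Lambda_-\rd\Lambda^+=\rd t,\quad \rd\Lambda_-\rd\Lambda=\rd\Lambda_-,\quad
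\rd\Lambda\,\rd\Lambda^+=\rd\Lambda^+,\quad (\rd\Lambda)^2=\rd\Lambda .
\]
Belavkin \cite{B92} brought all these tables under the notion of an It\^{o} algebra. The main result of his paper \cite{B98} is that such an algebra $\fa$ is faithfully represented in a Minkowski space and, if it has a quotient identity $e$, is the orthogonal sum of a Brownian algebra $\fb$ and a L\'{e}vy algebra $\fc$. Versions for Banach algebras, which we do not consider, are the subject of \cite{BB,B00}.

The proof of the decomposition in \cite{B98}, which also appears in \cite{BB}, starts from the faithful matrix representation. It introduces a second product, that of $\fa$ modulo $\rd t$, and checks on each of the four matrix entries that $aec=ac$ for this product. It then takes $e$ self-adjoint and idempotent, forms the Peirce components \cite{Pei} of an element, and returns to the original product to verify their orthogonality. We know of no shorter proof in the literature.

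It is natural to ask whether the remark following (\ref{table}) can replace this construction. We show that it can. Define $\fc$ as the span of $\rd t$ and all products, and $\fb$ as the annihilator of $\fc$. Then orthogonality needs no proof. Moreover, with three factors instead of two, $e$ can be inserted \emph{exactly}:
\begin{equation}\label{insert}
xeyz=xyz=xyez\qquad\forall x,y,z\in\fa .
\end{equation}
The reason is that the differences span ideals on which the state vanishes. The equality $\fa=\fb+\fc$ follows in one line, for an arbitrary quotient identity $e$. Thus the representation theorem, the second product and the normalization of $e$ all drop out of the proof.

Several ingredients are borrowed. The expression $ea+ae-eae$ for the L\'{e}vy component is Belavkin's, formed in \cite{B98} with the second product and an idempotent $e$. He also obtains, as conclusions, that $\fb$ annihilates products and that $\fc$ is the closure of their span. Recognizing Gaussian noise by the vanishing of triple products is familiar from Sch\"{u}rmann's theory \cite{Sch}; see also \cite{FGT}. Our contribution is to start from these descriptions and to obtain (\ref{insert}) directly from faithfulness.

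In the next section we recall the definitions and, for completeness, prove the representation theorem by the indefinite GNS construction on the algebra with a unit adjoined. That method is due to Belavkin \cite{B92}; see also Meyer's account \cite{Mey}. The decomposition is proved in Section 3 and specialized to vacuum and thermal noise in Section 4. No result of the cited papers is used in the proofs.

\section{It\^{o} $\star$-algebras and their representations}

An \emph{It\^{o} algebra} is a complex associative $\star$-algebra $\fa$ with an element $d_t=d_t^\star$ and a linear functional $l$, the state, such that
\[
ad_t=0=d_ta,\qquad l(a^\star)=\overline{l(a)},\qquad l(a^\star a)\geq0,\qquad l(d_t)=1 .
\]
No topology or bound on the dimension is assumed. Juxtaposition always denotes the product of $\fa$, written $a\cdot b$ in \cite{B98}, and a product of subspaces means the linear span of the products of their elements. As in \cite{B98}, the algebra is required to be \emph{faithful}: the set
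\[
\{b\in\fa:\ l(b)=l(ab)=l(bc)=l(abc)=0\quad\forall a,c\in\fa\}
\]
is zero. This set is the largest two-sided ideal in $\ker l$, so the requirement reads
\begin{equation}\label{F}
\text{\emph{a two-sided ideal of $\fa$ on which $l$ vanishes is zero.}}
\end{equation}
We write $\fa_1=\C1\oplus\fa$ for $\fa$ with a unit adjoined, and put $l(1)=0$.

By the Cauchy--Schwarz inequality, the null space of the form $l(x^\star y)$ on $\fa$ is a left ideal. The quotient is a pre-Hilbert space $\K$, with quotient map $k:\fa\to\K$. On it $\fa$ acts by the GNS representation $i(a)k(y)=k(ay)$, with $i(a^\star)=i(a)^\dagger$. Thus $k(d_t)=0$, $i(d_t)=0$, and
\begin{equation}\label{gns}
l(xy)=(k(x^\star)|k(y)),\qquad l(xay)=(k(x^\star)|i(a)k(y)).
\end{equation}
The functional $(k(a^\star)|\,\cdot\,)$ on $\K$ is denoted by $k^\dagger(a)$.

A \emph{representation} $(\mathbb K,\ri,\rk)$ of $(\fa,l)$ is a $\star$-homomorphism $\ri$ into the adjointable operators on a space $\mathbb K$ with a nondegenerate Hermitian form, together with a vector $\rk$ such that $(\rk|\ri(a)\rk)=l(a)$. The vectors $\rk_-=\ri(d_t)\rk$ and $\rk_+=\rk-\frac12(\rk|\rk)\rk_-$ satisfy
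\[
\ri(a)\rk_-=0,\qquad(\rk_\pm|\rk_\pm)=0,\qquad(\rk_+|\rk_-)=1,\qquad(\rk_+|\ri(a)\rk_+)=l(a).
\]
Hence $\mathbb K=\C\rk_-\oplus\mathbb K_\circ\oplus\C\rk_+$ with $\mathbb K_\circ=\{\rk_-,\rk_+\}^\perp$. Since $\ri(a)$ and its adjoint kill $\rk_-$, the block matrix of $\ri(a)$ has zero first column and zero last row.

The representation is \emph{minimal} if $\mathbb K=\C\rk+\ri(\fa)\rk$. (The term $\C\rk$, omitted in \cite{B98}, is needed because $\rk_-\perp\ri(\fa)\rk$.) We shall see that $\mathbb K_\circ$ is then a pre-Hilbert space. Completing it in the seminorms $\|\xi\|$ and $\|A\xi\|$, where $A$ runs over the middle blocks of the operators $\ri(a)$, gives a \emph{minimal closed} representation \cite{B00}.

The \emph{Minkowski space} over $\K$ consists of the columns $(\xi^-,\xi,\xi^+)\in\C\oplus\K\oplus\C$, with the form $\overline{\xi^+}\eta^-+(\xi|\eta)+\overline{\xi^-}\eta^+$.

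\begin{theorem}\label{rep}
For every It\^{o} algebra the matrices
\begin{equation}\label{matrix}
\mathbf i(a)=\begin{bmatrix}0&k^\dagger(a)&l(a)\\0&i(a)&k(a)\\0&0&0\end{bmatrix}
\end{equation}
and the vector $(0,0,1)$ form a faithful minimal representation in the Minkowski space over $\K$. Every minimal representation is pseudo-unitarily equivalent to it, and every minimal closed representation to its closure.
\end{theorem}

\begin{proof}
Put $V(\lambda1+y)=(l(y),k(y),\lambda)$. This maps $\fa_1$ onto the Minkowski space, because $Vd_t=(1,0,0)$ and $k$ is onto. By (\ref{gns}),
\begin{equation}\label{V}
(Vu|Vv)=l(u^\star v),\qquad \mathbf i(a)Vv=V(av)\qquad\forall u,v\in\fa_1 .
\end{equation}
So $\mathbf i$ is left multiplication carried over by $V$, and is therefore a minimal representation with the vector $V1$. Its kernel is an ideal on which $l=(V1|\mathbf i(\cdot)V1)$ vanishes, hence is zero.

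For any minimal representation, the map $V'(\lambda1+y)=\lambda\rk_++\ri(y)\rk_+$ is onto $\mathbb K$ and satisfies (\ref{V}) with $\ri$ in place of $\mathbf i$. As both spaces are nondegenerate, $V$ and $V'$ have the same kernel, namely $\{v:l(\fa_1v)=0\}$. Thus $Vv\mapsto V'v$ is a pseudo-unitary intertwiner. It sends $V1,Vd_t$ to $\rk_+,\rk_-$, so it maps $\K$ isometrically onto $\mathbb K_\circ$, intertwines the middle blocks, and extends to the completions.
\end{proof}

\section{Decomposition into Brownian and L\'{e}vy parts}

We use the terminology of \cite{B98}. A $\star$-subalgebra $\mathfrak s\ni d_t$ is always given the restricted state, so that its GNS representation is the restriction of $i(\mathfrak s)$ to $k(\mathfrak s)$.

\begin{definition}
An It\^{o} algebra $\fa$ is \emph{Brownian} if $i(\fa)=0$. It is a \emph{L\'{e}vy algebra} if $i(\fa)$ is nondegenerate, that is, if $i(\fa)k(\fa)$ is dense in $k(\fa)$. An element $e\in\fa$ is a \emph{quotient identity} if $i(e)i(a)=i(a)=i(a)i(e)$ for all $a\in\fa$.
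\end{definition}

The proof of the main theorem uses only (\ref{F}) and (\ref{gns}), and does not depend on Theorem \ref{rep}.

\begin{theorem}\label{main}
Let $\fa$ be an It\^{o} algebra with a quotient identity $e$, and put
\[
\fc=\C d_t+\fa\fa,\qquad \fb=\{b\in\fa:\ b\fc=0=\fc b\}.
\]
Then $\fa=\fb+\fc$, $\fb\fc=0=\fc\fb$, where $\fb$ is a Brownian algebra and $\fc$ is a L\'{e}vy algebra.
\end{theorem}

\begin{proof}
Let $f=1-e\in\fa_1$. Since $i(fy)=0=i(yf)$ for $y\in\fa$, the state vanishes on $\fa f\fa\fa$ and on $\fa\fa f\fa$ by (\ref{gns}). These are two-sided ideals, so they are zero:
\[
\fa f\fc=0=\fc f\fa .
\]
For $a\in\fa$ the element $faf$ lies both in $\fa f$ and in $f\fa$, and therefore in $\fb$. Thus
\begin{equation}\label{split}
a=faf+(ea+ae-eae)\in\fb+\fc .
\end{equation}

By their definition, $\fb$ and $\fc$ are orthogonal $\star$-ideals containing $d_t$. An ideal of either one is annihilated by the other and so is an ideal of $\fa$; hence both are faithful. From $\fa\fb\fa=\fb(\fb\fa)+(\fc\fb)\fa=0$ and (\ref{gns}) we get $i(\fb)=0$, so $\fb$ is Brownian. Finally $e^2\in\fc$, and $i(e^2)$ fixes every vector $k(xy)=i(x)k(y)$. It is thus the identity operator on $k(\fc)$, and $\fc$ is a L\'{e}vy algebra.
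\end{proof}

Note that neither positivity nor the involution is needed for (\ref{split}), once the hypothesis on $e$ is written as $l(xeyz)=l(xyz)=l(xyez)$.

The algebras $\fb$ and $\fc$ do not depend on $e$. We now locate them in the representation (\ref{matrix}) and show that there is no other decomposition. Being the identity of a $\dagger$-algebra, $E=i(e)$ satisfies $E=E^\dagger=E^2$. We put $P=I-E$.

\begin{proposition}\label{unique}
In the setting of Theorem \ref{main}, let $\fa=\fb'+\fc'$, $\fb'\fc'=0$, be any decomposition into a Brownian and a L\'{e}vy $\star$-subalgebra, both containing $d_t$. If $a=b+c$ with $b\in\fb'$, $c\in\fc'$, then
\begin{equation}\label{entries}
i(b)=0,\qquad k(b)=Pk(a),\qquad k^\dagger(b)=k^\dagger(a)P .
\end{equation}
Consequently $\fb'=\fb$, $\fc'=\fc$ and $\fb\cap\fc=\C d_t$.
\end{proposition}

\begin{proof}
Taking adjoints gives $\fc'\fb'=0$, so $\fb'\fa=\fb'\fb'=\fa\fb'$. The map $k$ vanishes on this space because $\fb'$ is Brownian. Hence $i(b)=0$ and $Ek(b)=k(eb)=0$. The orthoprojector $P$ vanishes on $i(\fc')k(\fc')$, and by density on $k(c)$. So $Pk(a)=k(b)$. The same argument for $a^\star=b^\star+c^\star$ gives the last formula.

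Since (\ref{matrix}) is faithful, (\ref{entries}) determines $b$, and with it $c$, up to a multiple of $d_t$. Thus any two decompositions have the same summands, and the case $a=0$ gives $\fb\cap\fc=\C d_t$.
\end{proof}

For finitely many degrees of freedom the hypothesis on $e$ holds automatically.

\begin{corollary}\label{finite}
Every finite-dimensional It\^{o} algebra is, in exactly one way, the orthogonal sum of a Brownian and a L\'{e}vy algebra.
\end{corollary}

\begin{proof}
Let $A_j$ be a basis of $\A=i(\fa)$, and let $H=\sum A_j^\dagger A_j$. The orthoprojector $E$ onto $(\ker H)^\perp$ is a polynomial in $H$ without constant term, so $E\in\A$. As $\ker H=\bigcap\ker A_j$, we have $AE=A$ for all $A\in\A$, and $EA=A$ by taking adjoints. Now apply Theorem \ref{main} and Proposition \ref{unique}.
\end{proof}

\section{Vacuum and thermal noise}

The two special decompositions of \cite{B98} can now be read off.

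\subsection{Vacuum algebras}

Let $\A$ be a $\dagger$-algebra of operators on a pre-Hilbert space $\K$, and let $\K^\dagger$ be the space of bra-vectors. The \emph{vacuum algebra} $\fa=\C\oplus\K\oplus\K^\dagger\oplus\A$ consists of all matrices of the form (\ref{matrix}) whose entries $l(a)\in\C$, $k(a)\in\K$, $k^\dagger(a)\in\K^\dagger$, $i(a)\in\A$ are chosen independently.

\begin{corollary}
If $\A$ has an identity $E$ and $P=I-E$, then $\fa$ is the orthogonal sum of the Brownian and L\'{e}vy vacuum algebras
\[
\fb=\C\oplus P\K\oplus\K^\dagger P\oplus\{0\},\qquad
\fc=\C\oplus E\K\oplus\K^\dagger E\oplus\A .
\]
\end{corollary}

\begin{proof}
The element $(0,0,0,E)$ is a quotient identity, and (\ref{entries}) gives the components.
\end{proof}

\subsection{Thermal algebras}

In a \emph{thermal algebra} $l(a^\star a)$ vanishes only on $\C d_t$. Thus $\K$ is the $\star$-algebra $\D=\fa/\C d_t$, on which $i$ acts by left multiplication, and $\D$ has two scalar products, $l(x^\star y)$ and $l(yx^\star)$. The definition in \cite{B98} also asks that the involution be closable, but we shall not need this.

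\begin{corollary}
If $\D\D$ has a unit $\varepsilon$, then $\fa$ is the orthogonal sum of a Wiener algebra $\fb=\C\oplus\mathcal G$ and a Poisson algebra $\fc=\C\oplus\D\D$. Here $\mathcal G=\{\xi-\varepsilon\xi:\xi\in\D\}$ has zero product and is the orthogonal complement of $\D\D$ for both scalar products.
\end{corollary}

\begin{proof}
Since $\varepsilon\xi\zeta=\xi\zeta$, multiplication by $\varepsilon$ is a left identity of $i(\fa)$. Its adjoint is a right identity, so the two coincide and Theorem \ref{main} applies. We have $k(\fc)=\D\D$ by definition, and $k(\fb)=\mathcal G$ by (\ref{entries}). The remaining assertions follow from $i(\fb)=0$ and $\fb\fc=0=\fc\fb$.
\end{proof}

\begin{example}
Let $\fa$ have the basis $d_t,d_w,d_m$, with the table (\ref{table}) and $l(d_w)=l(d_m)=0$. For each $\lambda\in\C$ the element $e=d_m+\lambda d_w$ is a quotient identity. It is not self-adjoint unless $\lambda$ is real, and for $\lambda\neq0$ it is not idempotent even modulo $d_t$. Formula (\ref{split}) applies to it as it stands: for $a=\alpha d_t+\eta d_w+\zeta d_m$,
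\[
faf=\eta d_w+(\alpha-2\lambda\eta-\zeta)d_t .
\]
The choice of $e$ affects only the drift, and $\fb=\C d_t+\C d_w$, $\fc=\C d_t+\C d_m$.
\end{example}

\begin{example}
The quotient identity cannot simply be omitted from Theorem \ref{main}. Let $\mu$ be Lebesgue measure on $[0,1]$ plus a unit mass at $0$. On $\fa=\C d_t\oplus\C[s]$ put $l(\alpha d_t+p)=\alpha$, let $\star$ conjugate the coefficients, and define the It\^{o} product of two polynomials to be
\[
\Big(\int p(s)q(s)\,\mu(\rd s)\Big)d_t+s\,p(s)q(s).
\]
This is a commutative It\^{o} algebra, faithful because $l(a^\star a)=0$ only on $\C d_t$. Here $\K=\C[s]\subset L^2(\mu)$, and $i(p)$ is multiplication by $sp(s)$. If $\alpha d_t+p$ lies in a Brownian subalgebra, then $sp(s)^2=0$, so $p=0$. The L\'{e}vy summand would therefore have to be all of $\fa$. But $i(\fa)k(\fa)=s\C[s]$ is not dense in $\K$, since the mass at $0$ keeps it at distance at least $1$ from the constant polynomial $1$. Hence $\fa$ has no decomposition.
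\end{example}

\end{document}
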